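\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Trapped surfaces in shock wave collisions]{A free boundary approach to trapped surfaces in collisions of gravitational shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free boundary problem of Eardley and Giddings, whose solutions are marginally trapped surfaces in the collision of two gravitational shock waves. For off-center collisions of particles it had been solved explicitly in spacetime dimension four, and numerically in higher dimensions. We prove, in every dimension, that a smooth outermost solution exists if and only if the impact parameter is at most a critical value. As the dimension grows, this value tends to $\sqrt{8/e}$ Schwarzschild radii, with a first correction given by a zero of the Airy function. For arbitrary energy profiles we prove a two-sided hoop criterion with constants independent of the dimension. Finally, in anti-de Sitter space, we show that the numerically observed power law for the critical impact parameter requires a logarithmic correction, which we determine.
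\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with deciding when the collision of two bodies moving at the speed of light produces a trapped surface on the incoming wave fronts.

The gravitational field of such a body is a shock wave carried by a null hyperplane \cite{AS}. Two opposite waves can be superposed exactly up to the collision. Penrose observed that, for a head-on collision of two particles, this explicit part of the spacetime already contains a marginally trapped surface. His construction, and its extension to off-center collisions by Eardley and Giddings \cite{EG}, is the standard source of lower bounds for the cross section of black hole production. Through the AdS/CFT correspondence it is also used to estimate entropy production in heavy ion collisions \cite{GPY,LS}.

Let the spacetime dimension be $D=d+2\ge4$, so that the waves meet along a copy of $\R^d$. They are described by two nonzero, nonnegative, finite measures $\mu_1,\mu_2$ with compact support in $\R^d$. These are the transverse energy distributions multiplied by $8\pi G$. One looks for a surface made of two graphs over a common domain $\Omega\subset\R^d$, one in each wave front, with heights $-2u_1$ and $-2u_2$. By \cite{EG,KV} the surface is marginally trapped when
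\begin{equation}\label{e.main}
\begin{cases}
-\Delta u_i=\mu_i &\hbox{in }\Omega,\quad i=1,2,\\
u_1=u_2=0 &\hbox{on }\partial\Omega,\\
|\nabla u_1|\,|\nabla u_2|=1 &\hbox{on }\partial\Omega .
\end{cases}
\end{equation}
It is convenient to express the last condition through the Poisson kernel $P_\Omega$.

\begin{definition}\label{d.trapped}
Let $\Omega\subset\R^d$ be a bounded $C^{1,1}$ domain and set
\[k_i(\xi):=\int_\Omega P_\Omega(y,\xi)\,d\mu_i(y),\qquad \xi\in\partial\Omega.\]
We call $\Omega$ \emph{trapped} if $k_1k_2\ge1$ on $\partial\Omega$, and \emph{marginal} if $k_1k_2=1$ on $\partial\Omega$.
\end{definition}

Away from the support of $\mu_i$ we have $k_i=|\nabla u_i|$, so marginal domains are the solutions of \eqref{e.main}.

The basic case is that of two particles,
\begin{equation}\label{e.particles}
\mu_i=m_i\delta_{x_i},\qquad b:=|x_1-x_2|,\qquad r_0:=\big(\sqrt{m_1m_2}/\omega\big)^{\frac1{d-1}},
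\end{equation}
where $\omega$ is the area of $S^{d-1}$. Here $b$ is the impact parameter. The ratio of $r_0$ to the Schwarzschild radius of the center of mass energy depends only on $d$, and tends to $1$ as $d\to\infty$.

With these data \eqref{e.main} is ``Problem C'' of \cite{EG}. Eardley and Giddings solved it for $d=2$ by a conformal map. For $d\ge3$ they gave a heuristic argument for small $b$ and left the problem open. Yoshino and Nambu \cite{YN} computed solutions for $D\le11$ and found that their branch of solutions ends at a finite impact parameter. As far as we know, this picture has remained numerical. Our first result settles the existence question in every dimension.

\begin{theorem}[see Section \ref{s.threshold}]\label{t.C}
For each $d\ge2$ there is $\beta_d\in(0,\infty)$ such that the following holds for the data \eqref{e.particles}.
\begin{enumerate}[label=(\roman*)]
\item If $b\le\beta_dr_0$ there is a marginal domain which contains every trapped domain. Its boundary is a $C^\infty$ hypersurface of revolution, homeomorphic to a sphere.
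\item If $b>\beta_dr_0$ there is no trapped domain, of any shape or topology.
\end{enumerate}
\end{theorem}

The values computed in \cite{YN} are well fitted by $1.5$ times the Schwarzschild radius of one particle, which would suggest $\beta_d\to1.5$. Our second result gives the true behavior.

\begin{theorem}[see Section \ref{s.large}]\label{t.large}
Let $a_1=-2.338\ldots$ be the first zero of the Airy function. As $d\to\infty$,
\[\beta_d=\sqrt{\frac8e}\,\left(1-\frac{|a_1|}{(2d)^{2/3}}+O\Big(\frac{\log d}{d}\Big)\right).\]
\end{theorem}

The limit is $1.7155\ldots$. The slow decay of the correction is consistent with the much smaller value $\beta_9\approx1.26$ found in \cite{YN}.

Next we allow arbitrary energy profiles. Thorne's hoop conjecture \cite{Thorne} predicts that a horizon forms when, and only when, some part of the mass is confined in all directions to about its own Schwarzschild radius. For a ball $B\subset\R^d$ put
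\[r_0(B):=\big(\sqrt{\mu_1(B)\mu_2(B)}/\omega\big)^{\frac1{d-1}},\qquad\hbox{and let}\qquad\Theta:=\sup_{x,\,\rho}\frac{r_0(B_\rho(x))}{\rho}.\]
Kohlprath and Veneziano \cite{KV} found a criterion in terms of the same product of energies for coaxial symmetric beams. We prove a criterion that needs no symmetry.

\begin{theorem}[see Section \ref{s.hoop} and Theorem \ref{t.outermost}]\label{t.hoop}
Let $d\ge2$ and let $\mu_1,\mu_2$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item If a trapped domain exists then $\Theta>1/20$.
\item If $\Theta>6$ then a trapped domain exists.
\item If some trapped domain contains the convex hull of $\operatorname{supp}(\mu_1+\mu_2)$, then there is a $C^\infty$ marginal domain which contains every trapped domain. This is the case if both measures are supported in a ball $B_\rho$ with $r_0(B_\rho)\ge6\rho$.
\end{enumerate}
\end{theorem}

Our last result concerns anti-de Sitter space of unit radius. There \eqref{e.main} is posed in the hyperbolic space $\Hy^d$, with $-\Delta+d$ in place of $-\Delta$, and trapped domains are defined accordingly. Two particles at unit depth with impact parameter $b$ lie at hyperbolic distance $\ell$, where $b=2\sinh(\ell/2)$; see \cite{DV}. Lin and Shuryak \cite{LS} found a critical impact parameter $b_c$ numerically. Due\~nas-Vidal and V\'azquez-Mozo \cite[(3.19)]{DV} inferred from their computations the law $b_c\sim m^{1/d}$, where $m=\sqrt{m_1m_2}$. The exponent is right, but the law is not a pure power.

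\begin{theorem}[see Proposition \ref{p.ads}]\label{t.ads}
There are $c,C>0$, depending only on $d\ge2$, with the following property. For $b\ge3$, a trapped domain in $\Hy^d$ exists if $m\ge Cb^d(\log b)^{\frac d{d+1}}$, and none exists if $m\le cb^d(\log b)^{\frac d{d+1}}$. Hence the supremum $b_c$ of the impact parameters admitting a trapped domain satisfies
\[b_c\asymp m^{1/d}(\log m)^{-1/(d+1)}\qquad\hbox{as }m\to\infty.\]
\end{theorem}

When $\mu_1=\mu_2$, problem \eqref{e.main} is the Bernoulli problem for quadrature surfaces. For that case Gustafsson and Shahgholian \cite{GS} proved existence under a concentration condition, and used reflections to study the boundary outside the convex hull of the source. The product condition also arises in shape optimization. Maiale, Tortone and Velichkov \cite{MTV} proved an $\ep$-regularity theorem for it, and the regularity of minimizers was obtained in \cite{BMMTV} when the two sources are pointwise comparable. That hypothesis fails for an off-center collision.

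We construct the outermost solution as a maximal subsolution, by Perron's method in the tradition of Beurling \cite{Beurling}. As in \cite{MTV}, the arithmetic mean of the two functions serves as a scalar subsolution. We use all the weighted means $\frac12(tu_1+t^{-1}u_2)$, which together encode the product condition exactly. Maximality yields a cone of monotonicity and so a Lipschitz boundary. This device appears, with dilations where we use reflections, in the work of Feldman, Kim and Po\v{z}\'ar \cite{FKP}. The boundary Harnack principle then reduces the system to a scalar problem, as in \cite{CSY}.

Theorems \ref{t.large} and \ref{t.ads} share one mechanism. The field of each particle must reach the other one through the domain. A narrow domain damps the field exponentially along the way, while a wide domain has small slopes on its boundary. Comparison with a circumscribed cylinder bounds the best compromise, and a tube around the segment $[x_1,x_2]$ attains it.

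\subsection{Open questions}
All our results concern surfaces lying in the incoming wave fronts. The absence of a trapped domain does not rule out a horizon at a later time. Indeed Yoshino and Rychkov \cite{YR} found larger critical values numerically on the future light cone of the collision, and it would be interesting to determine their limit as $D\to\infty$. We do not address the number of solutions for $b<\beta_dr_0$ and $d\ge3$, nor the regularity of maximal subsolutions inside the convex hull of the sources.

\subsection{Notations and conventions}
\begin{enumerate}[label=$\vartriangleright$]
\item Domains are open and connected, balls are open, and $0\cdot\infty=0$.
\item $S:=\operatorname{supp}(\mu_1+\mu_2)$, and $K$ is the convex hull of $S$.
\item $G_U$ is the Green function of $U$, and $u_i^U:=\int_UG_U(\cdot,y)\,d\mu_i(y)$, extended by zero. The Newtonian potential of $\mu_i$ (logarithmic if $d=2$) is $\Phi_i$, so $-\Delta\Phi_i=\mu_i$.
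\item $|\cdot|$ denotes both volume and area.
\item We often use that $P_\Omega(y,\xi)\le P_U(y,\xi)$ if $\Omega\subset U$ and $\xi\in\partial\Omega\cap\partial U$.
\end{enumerate}

\section{Motivating examples}\label{s.examples}

\subsection{Explicit solutions}\label{s.explicit}
If $b=0$, the ball $B_R(x_1)$ has $k_1k_2=(r_0/R)^{2(d-1)}$. It is trapped for $R\le r_0$, and $R=r_0$ gives Penrose's surface.

Now let $d=2$ and $r_0=1$; we recall the computation of \cite{EG}. Let $f$ map the unit disc conformally onto a smooth simply connected domain, with $f(-a)=x_1$ and $f(a)=x_2$. The domain is marginal exactly when $|f'(\zeta)|=(1-a^2)/|1-a^2\zeta^2|$ on the unit circle. This determines $f$ up to a rigid motion and gives
\[b=\frac{1-a^2}{a}\log\frac{1+a^2}{1-a^2},\qquad 0<a<1.\]
The domain of Theorem \ref{t.C} is simply connected, so $\beta_2\approx0.805$ is the maximum of this expression. Thus the bound of \cite{EG} cannot be improved by using other trapped domains.

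\subsection{A condition on area is not sufficient}
Since $\int_{\partial\Omega}k_i=\mu_i(\Omega)$, the Cauchy--Schwarz inequality shows that a trapped domain satisfies
\begin{equation}\label{e.area}
|\partial\Omega|\le\sqrt{\mu_1(\Omega)\mu_2(\Omega)} .
\end{equation}
This has the form of the volume condition proposed by Ida and Nakao \cite{IN} as a higher dimensional hoop condition; see also \cite{YN}. For $d\ge3$, a thin tube around the segment joining two particles satisfies \eqref{e.area} however large $b$ is. So the existence of a domain satisfying \eqref{e.area} does not imply trapping. This is why Theorem \ref{t.hoop} is stated with round balls.

\section{The hoop criterion}\label{s.hoop}

In this section we prove parts (i) and (ii) of Theorem \ref{t.hoop}. For (i) we localize \eqref{e.area} to the largest ball of which $\Omega$ fills a fixed proportion. At that scale $\Omega$ is thin everywhere, so the classical growth argument for subharmonic functions screens off distant sources.

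\begin{proof}[Proof of Theorem \ref{t.hoop}(i)]
We may assume $\Theta<\infty$. Let $\Omega$ be trapped and put $\delta:=4^{1-d}$. Since $\Omega$ is bounded and open, there is a ball $B=B_r(x_0)$ of largest radius with $|\Omega\cap B|\ge\delta|B|$. We take $x_0=0$. By maximality and continuity in the radius,
\begin{equation}\label{e.thin}
|\Omega\cap B|=\delta|B|\qquad\hbox{and}\qquad|\Omega\cap B_r(y)|\le\delta|B|\ \hbox{ for all }y.
\end{equation}
Let $\Gamma:=\partial\Omega\cap B$. On a convex domain the $L^1$ Poincar\'e inequality holds with constant half the diameter \cite{AD}. Applied to $\mathbf 1_\Omega$ in $B$, it gives
\begin{equation}\label{e.gamma-lower}
|\Gamma|\ge 2\delta(1-\delta)\frac{|B|}{r}=\frac{2\delta(1-\delta)}{d}\,\omega r^{d-1}.
\end{equation}

Let $h(y):=\int_\Gamma P_\Omega(y,\xi)\,d\xi$ in $\Omega$, and $h:=0$ outside. Then $0\le h\le1$, and $h$ is subharmonic in $\R^d\setminus\overline B$. By \eqref{e.thin} and the mean value inequality, $h(y)\le\delta\sup_{B_r(y)}h$ for $|y|\ge2r$. By induction $h(y)\le\delta^n$ for $|y|\ge(n+1)r$, so that
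\[h\le(1-\delta)\sum_{n\ge0}\delta^n\mathbf 1_{B^n},\qquad B^n:=B_{(n+2)r}.\]
Now $\int_\Gamma k_i=\int h\,d\mu_i$ and $k_1k_2\ge1$. We use Cauchy--Schwarz, and then replace each pair of balls by the larger of the two:
\begin{align*}
|\Gamma|^2&\le(1-\delta)^2\sum_{n,l\ge0}\delta^{n+l}\mu_1(B^n)\mu_2(B^l)\le2(1-\delta)\sum_{n\ge0}\delta^n\mu_1(B^n)\mu_2(B^n)\\
&\le2(1-\delta)\,\omega^2(2\Theta r)^{2(d-1)}\sum_{n\ge0}\Big(\frac{(n+2)^2}{4^{n+1}}\Big)^{d-1}.
\end{align*}
The numbers $(n+2)^24^{-n-1}$ are at most $1$, and their sum is $53/27<2$. Hence $|\Gamma|\le2\sqrt{1-\delta}\,\omega(2\Theta r)^{d-1}$. Comparing with \eqref{e.gamma-lower} and using $d\le2^{d-1}$,
\[(8\Theta)^{d-1}\ge\frac{\sqrt{1-\delta}}{d}\ge\Big(\frac{\sqrt3}{4}\Big)^{d-1}.\]
Therefore $\Theta\ge\sqrt3/32>1/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hoop}(ii)]
Suppose $r_0(B_\rho)\ge6\rho$ for a ball, which we center at the origin. For $|y|<\rho$ and $|\xi|=2\rho$,
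\[P_{B_{2\rho}}(y,\xi)\ge\frac{2\rho-|y|}{2\rho\,\omega\,(2\rho+|y|)^{d-1}}\ge\frac1{2\omega(3\rho)^{d-1}}.\]
So $\sqrt{k_1k_2}\ge2^{d-2}\ge1$, and $B_{2\rho}$ is trapped.
\end{proof}

\section{Maximal subsolutions: monotonicity and regularity}\label{s.perron}

Here we show that the union of all subsolutions is a smooth marginal domain as soon as it contains $K$.

\subsection{Definitions and main result}
For a pair $(w_1,w_2)$ and $t>0$ we write $w^t:=\frac12(tw_1+t^{-1}w_2)$. The following definition rests on the identity $\sqrt{k_1k_2}=\inf_{t>0}\frac12(tk_1+t^{-1}k_2)$.

\begin{definition}\label{d.sub}
A triple $(\Omega,w_1,w_2)$ is a \emph{subsolution} if $\Omega$ is a bounded open set containing $S$, and:
\begin{enumerate}[label=(\alph*)]
\item $w_i\in C(\R^d\setminus S)$ is nonnegative and vanishes outside $\Omega$, and $w_i-\Phi_i$ extends to a subharmonic function on $\R^d$.
\item Let $t>0$, $\xi\in\partial\Omega$, and let $\varphi$ be $C^2$ near $\xi$ with $\Delta\varphi(\xi)<0$. If the restriction of $w^t-\varphi$ to $\overline\Omega$ has a local maximum at $\xi$, then $|\nabla\varphi(\xi)|\ge1$.
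\end{enumerate}
We denote by $\Omega^*$ the union of the sets $\Omega$ over all subsolutions.
\end{definition}

\begin{remark}\label{r.test}
The conclusion of (b) also holds if $\Delta\varphi(\xi)<0$ is replaced by $\nabla\varphi(\xi)\ne0$. Indeed, normalize $\varphi(\xi)=0$. Then $\varphi\ge0$ in $\overline\Omega$ near $\xi$, so $(1+\ep)\varphi-M\varphi^2$ is an admissible test function for large $M$. Now let $\ep\to0$.
\end{remark}

If $U$ is a bounded $C^{1,1}$ domain, then off $S$ the function $\Phi_i-u_i^U$ is the potential of the nonnegative measure $k_i\,d\xi|_{\partial U}+\mu_i|_{\R^d\setminus U}$. So $u_i^U$ satisfies (a), and a trapped domain containing $S$ gives a subsolution. Also, by the maximum principle, every subsolution satisfies
\begin{equation}\label{e.mp}
w_i\le u_i^U\qquad\hbox{for each bounded Lipschitz domain }U\supset\Omega.
\end{equation}

\begin{theorem}\label{t.outermost}
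If $K\subset\Omega^*$, then $\Omega^*$ is a marginal domain which contains every trapped domain. Its boundary is $C^\infty$ and homeomorphic to a sphere.
\end{theorem}

This implies Theorem \ref{t.hoop}(iii). For the last sentence there, use the trapped ball $B_{2\rho}$ found in Section \ref{s.hoop}. In the rest of this section we assume that a subsolution exists.

\subsection{Unions and limits}

\begin{lemma}\label{l.union}
The set $\Omega^*$ is bounded and contains every trapped domain. There are subsolutions $(\Omega_n,w_1^n,w_2^n)$ with $\Omega_n\uparrow\Omega^*$.
\end{lemma}

\begin{proof}
Let $S\subset B_\rho$. Given a subsolution, let $R:=\max_{\overline\Omega}|x|$ be attained at $\xi$, and suppose $R>2\rho$. The function $\varphi=\frac12(u_1^{B_R}+u_2^{B_R})$ extends smoothly from $B_R$ to a neighborhood of $\xi$, and $0<|\nabla\varphi(\xi)|\le CR^{1-d}$, with $C$ depending on $d$ and the total masses. By \eqref{e.mp} and Remark \ref{r.test}, $R^{d-1}\le C$. So $\Omega^*$ is bounded.

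If $(\Omega,w_1,w_2)$ and $(\Omega',w_1',w_2')$ are subsolutions, then so is
\[\big(\Omega\cup\Omega',\ \max(w_1,w_1'),\ \max(w_2,w_2')\big).\]
Condition (a) is clear. For (b), a point $\xi\in\partial(\Omega\cup\Omega')$ lies in one of the two boundaries, say $\partial\Omega$. All four functions vanish at $\xi$, so a test function for the new triple at $\xi$ is also one for $(\Omega,w_1,w_2)$. By Lindel\"of's theorem we obtain the sequence $\Omega_n$.

The same argument works when $\Omega'$ is any trapped domain and $w_i'=u_i^{\Omega'}$, even if $S\not\subset\Omega'$. Indeed only points of $\partial\Omega'\setminus\Omega$ are tested, and these lie outside $S$. Hence $\Omega'\subset\Omega^*$.
\end{proof}

\begin{lemma}\label{l.stability}
Let $\Omega\supset K$ be a bounded Lipschitz domain. Let $(\Omega_n,w^n_1,w^n_2)$ be subsolutions for the measures $\lambda_n\mu_1,\lambda_n\mu_2$. Suppose that $\lambda_n\to1$ and $\overline{\Omega_n}\to\overline\Omega$ in the Hausdorff distance. Then $(\Omega,u_1^\Omega,u_2^\Omega)$ is a subsolution.
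\end{lemma}

\begin{proof}
Write $u_i=u_i^\Omega$. Condition (a) holds because Lipschitz domains are regular for the Dirichlet problem. By the exterior cone condition, $u_i^U-u_i\to0$ uniformly as smooth domains $U\supset\overline\Omega$ decrease to $\overline\Omega$. So \eqref{e.mp} gives $w_i^n\le u_i+o(1)$, uniformly on compact subsets of $\R^d\setminus S$.

Let $t,\xi,\varphi$ be as in (b), with $\varphi(\xi)=0$. After adding $|x-\xi|^4$ to $\varphi$, we may assume that $\xi$ is the only maximum point of $u^t-\varphi$ on $\overline\Omega\cap\overline B$. Here $B$ is a ball centered at $\xi$, with $\overline B\cap S=\emptyset$ and $\Delta\varphi<0$ in $B$.

Let $\xi_n$ maximize $(w^n)^t-\varphi$ on $\overline{\Omega_n}\cap\overline B$. The maximum is at least $-o(1)$, because $w^n_i\ge0$ and $\dist(\xi,\Omega_n)\to0$. So every limit point of $\xi_n$ is a point of $\overline\Omega\cap\overline B$ where $u^t-\varphi\ge0$. Thus $\xi_n\to\xi$. The function $(w^n)^t-\varphi$ is strictly subharmonic in $B$, so $\xi_n\in\partial\Omega_n$ for large $n$. Hence $|\nabla\varphi(\xi_n)|\ge1$, and we pass to the limit.
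\end{proof}

\subsection{Reflection monotonicity}
Write $x\prec y$ if $|x-p|<|y-p|$ for all $p\in K$. This is an open condition on $(x,y)$. We call an open set $\Omega$ \emph{monotone} if $y\in\overline\Omega$ and $x\prec y$ imply $x\in\Omega$. It is enough to check this for $y\in\Omega$.

\begin{lemma}\label{l.reflection}
The set $\Omega^*$ is monotone.
\end{lemma}

\begin{proof}
Let $(\Omega,w_1,w_2)$ be a subsolution, $y\in\Omega$ and $x\prec y$. The open half-space $H$ of points closer to $x$ than to $y$ contains $K$. Let $\sigma$ be the reflection in $\partial H$, and define
\[\tilde\Omega:=\Omega\cup(H\cap\sigma\Omega),\qquad \tilde w_i:=\begin{cases}\max(w_i,w_i\circ\sigma)&\hbox{in }H,\\ w_i&\hbox{outside }H.\end{cases}\]
Since $x=\sigma y\in\tilde\Omega$, it suffices to show that this is a subsolution.

The function $w_i\circ\sigma$ is continuous and subharmonic near $\overline H$, because $\sigma\overline H$ does not meet $S$. Also $-\Phi_i$ is subharmonic. So $\tilde w_i-\Phi_i$ has a subharmonic extension on each side of $\partial H$. At points of $\partial H$ the mean value inequality holds, because $\tilde w_i\ge w_i$ with equality on $\partial H$. This proves (a).

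Let $\xi\in\partial\tilde\Omega$. If $\xi\in\overline\Omega$, then $\xi\in\partial\Omega$, and a test function for the new triple is one for the old triple. Otherwise $\sigma\xi\in\overline\Omega$, so $\sigma\xi\neq\xi$ and $\xi\in H$. Near $\xi$ the new triple is then the reflection of the old one. In both cases (b) holds.
\end{proof}

\begin{lemma}\label{l.lipschitz}
A bounded monotone open set $\Omega\supset K$ is a Lipschitz domain, and $\partial\Omega$ is homeomorphic to a sphere.
\end{lemma}

\begin{proof}
Let $\xi\in\partial\Omega$, $\delta:=\dist(\xi,K)$ and $R:=\max_{p\in K}|p-\xi|$. Let $e$ be the unit vector pointing from $\xi$ to its nearest point in $K$. By convexity, $(p-\xi)\cdot e\ge\delta$ for all $p\in K$. Suppose that $x,y\in B_{\delta/4}(\xi)$ and $x-y=\tau v$, with $\tau>0$, $|v|=1$ and $|v-e|\le\delta/(2R)$. Then
\[|y-p|^2-|x-p|^2=2\tau\,v\cdot\Big(p-\frac{x+y}2\Big)\ge2\tau\Big(\delta-\frac\delta2-\frac\delta4\Big)>0,\]
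so $x\prec y$. Thus $\Omega$ has a cone of monotonicity near $\xi$, and it lies on one side of a Lipschitz graph there.

Along an outer normal ray of $K$, the distance to every point of $K$ increases strictly. So each such ray meets $\partial\Omega$ exactly once. It follows that $\Omega$ is connected, and that projection along these rays is a continuous bijection from the compact set $\partial\Omega$ onto $\partial(K+B_1)$.
\end{proof}

\subsection{The free boundary condition}

\begin{proof}[Proof of Theorem \ref{t.outermost}]
Write $\Omega=\Omega^*$ and $u_i=u_i^\Omega$. By Lemmas \ref{l.union}--\ref{l.lipschitz}, $\Omega$ is a Lipschitz domain with spherical boundary, it contains every trapped domain, and $(\Omega,u_1,u_2)$ is a subsolution. By Lemma \ref{l.bh}, $q:=\sqrt{u_1/u_2}$ is positive and H\"older continuous up to $\partial\Omega$. We claim that $|\nabla u_1|=q$ on $\partial\Omega$ in the viscosity sense of Lemma \ref{l.reg}.

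Fix $\xi\in\partial\Omega$. Put $t:=1/q(\xi)$, $v_1:=tu_1$ and $v_2:=t^{-1}u_2$, so that $v_2/v_1\to1$ at $\xi$. Let $\varphi\in C^2$ satisfy $\varphi(\xi)=0$ and $\nabla\varphi(\xi)\ne0$.

\emph{Step 1.} Suppose $u_1\le\varphi_+$ near $\xi$. For each $\ep>0$ we have $u^t\le(1+\ep)t\varphi$ in $\overline\Omega$ near $\xi$. Remark \ref{r.test} gives $|\nabla\varphi(\xi)|\ge q(\xi)$.

\emph{Step 2.} Suppose $u_1\ge\varphi_+$ near $\xi$ and, for a contradiction, that $t|\nabla\varphi(\xi)|>1$. Choose $\ep>0$ with $(1-\ep)^2t|\nabla\varphi(\xi)|>1$, and put $\psi_0:=(1-\ep)t\varphi$. Then $v_1,v_2\ge(\psi_0)_+$ near $\xi$. Define
\[\psi:=(1-\ep)\psi_0+M\psi_0^2-|x-\xi|^2.\]
Take $M$ large and then $r$ small, with $B_r(\xi)\cap S=\emptyset$. In $B_r(\xi)$ we have
\[\Delta\psi>0,\qquad|\nabla\psi|>1,\qquad\psi\le(\psi_0)_+-|x-\xi|^2\le v_i-|x-\xi|^2.\]
Let $\psi_1:=\psi+r^2/8$, so that $\psi_1<v_i$ in $B_r(\xi)\setminus B_{r/2}(\xi)$. In $B_r(\xi)$ replace the triple $(\Omega,u_1,u_2)$ by
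\[\big(\Omega\cup\{\psi_1>0\},\ \max(u_1,t^{-1}\psi_1),\ \max(u_2,t\psi_1)\big).\]
Nothing changes outside $B_{r/2}(\xi)$, so (a) holds. At boundary points lying in $\overline\Omega$, condition (b) is inherited from $(\Omega,u_1,u_2)$. Near any other boundary point the new pair is $(t^{-1}(\psi_1)_+,\,t(\psi_1)_+)$. All its weighted means are at least $(\psi_1)_+$, so (b) follows from $|\nabla\psi_1|>1$. We have built a subsolution whose set contains $\xi$. This contradicts $\xi\in\partial\Omega^*$, and the claim is proved.

\emph{Step 3.} By Lemma \ref{l.reg}(i), $\partial\Omega$ is $C^{1,\alpha}$ and $|\nabla u_1|=q$ pointwise. Then $|\nabla u_2|=q^{-2}|\nabla u_1|=1/q$, so $|\nabla u_1||\nabla u_2|=1$. If $\partial\Omega$ is $C^{n,\alpha}$, then $q\in C^{n,\alpha}$ by Lemma \ref{l.bh}, and $\partial\Omega$ is $C^{n+1,\alpha}$ by Lemma \ref{l.reg}(ii). By induction $\partial\Omega$ is smooth.
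\end{proof}

\section{The critical impact parameter}

Throughout this section the measures are given by \eqref{e.particles}. We write $x=(z,x')\in\R\times\R^{d-1}$ and place the particles at $(\mp b/2,0)$. A trapped domain must contain both of them. The product $k_1k_2$ depends on the masses only through $m_1m_2$, so we take $m_1=m_2=m$. It is also unchanged if lengths are multiplied by $\lambda$ and masses by $\lambda^{d-1}$. Hence the existence of a trapped domain depends only on $b/r_0$.

\subsection{Existence up to and including the threshold}\label{s.threshold}

\begin{proof}[Proof of Theorem \ref{t.C}]
\emph{Step 1.} Suppose that a trapped domain exists. It contains $S$ and is connected, so for each $x\in K$ it contains a point $y$ with the same $z$ coordinate. Either $y=x$ or $x\prec y$. By Lemma \ref{l.reflection}, $K\subset\Omega^*$, and Theorem \ref{t.outermost} applies. By its definition, $\Omega^*$ is invariant under rotations about the axis.

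In view of Section \ref{s.explicit} this settles $b=0$, so let $b=1$. A ball containing $K$ is trapped for large $m$, and a trapped domain remains trapped when $m$ increases. Let $m_*$ be the infimum of the masses for which a trapped domain exists. Since $\Theta=2r_0$, Theorem \ref{t.hoop}(i) gives $m_*>0$. We set $\beta_d:=(\omega/m_*)^{1/(d-1)}$. It remains to treat $m=m_*$.

\emph{Step 2.} For $m_*<m\le2m_*$ let $\Omega_m$ be the outermost marginal domain. These domains increase with $m$, so they lie in a fixed ball. We claim that
\begin{equation}\label{e.nopinch}
\dist(\partial\Omega_m,K)\ge c,
\end{equation}
where $c$ and $C$ denote positive constants independent of $m$.

Let $R:=\max_{\overline{\Omega_m}}|x'|$ be attained at $\xi=(z_0,Re)$, where $|e|=1$. The Poisson kernel of a slab decays exponentially, so comparison with $\{|x'\cdot e|<R\}$ gives $k_i(\xi)\le CR^{1-d}\exp(-c|\xi-x_i|/R)$. Hence $1\le CR^{2-2d}\exp(-c/R)$, and $R\ge c$.

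Next let $\frac12+\delta$ be the maximum of $z$ on $\overline{\Omega_m}$, attained at $\zeta$. Put $H:=\{x'\cdot e<R\}$ and $\bar x_2:=(\frac12+2\delta,0)$. By the maximum principle,
\[u_1\le mG_H(\cdot,x_1)\quad\hbox{and}\quad u_2\le m\big(G_H(\cdot,x_2)-G_H(\cdot,\bar x_2)\big)\quad\hbox{in }\Omega_m.\]
Since $R\ge c$, this gives $k_1(\xi)\le C$ and $k_2(\xi)\le C\delta$. Therefore $\delta\ge c$. Comparison with the half-space $\{z<\frac12+\delta\}$ now gives $k_2(\zeta)\le C$, and so $k_1(\zeta)\ge c$.

Finally suppose that $\eta=(z_1,\eta')\in\partial\Omega_m$ has distance $\ep$ from $K$. After exchanging the roles of the particles we may assume $z_1\ge0$, and we may assume $\ep<\delta/2$. By monotonicity the section $\Omega_m\cap\{z=z_1\}$ lies in the disc $\{|x'|\le\ep\}$. On this section $u_1\le C$, because its distance from $x_1$ is at least $\frac12$. The slab $\{z_1<z<\frac12+\delta\}$ has width at least $\delta/2$, and in it $u_1$ is at most $C$ times the harmonic measure of the disc. Thus $k_1(\zeta)\le C\ep^{d-1}$, so $\ep\ge c$. This proves \eqref{e.nopinch}.

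\emph{Step 3.} As $m\downarrow m_*$, the compact sets $\overline{\Omega_m}$ decrease, and so converge in the Hausdorff distance, to their intersection $F$. Let $\Omega$ be the interior of $F$. It contains $K$ by \eqref{e.nopinch}. If $y\in F$, the open set $\{x:x\prec y\}$ lies in every $\Omega_m$, and hence in $\Omega$. If moreover $y\notin K$, then $y$ is in the closure of this set. So $\Omega$ is monotone and $\overline\Omega=F$. By Lemmas \ref{l.lipschitz} and \ref{l.stability}, $\Omega$ is the set of a subsolution for $m=m_*$. Theorem \ref{t.outermost} completes the proof.
\end{proof}

\subsection{Large dimensions}\label{s.large}
We now take $m=\omega$, so $r_0=1$, and we put $p_U:=\omega P_U$. Then $\Omega$ is trapped when $p_\Omega(x_1,\cdot)\,p_\Omega(x_2,\cdot)\ge1$. In this subsection $d$ is large, and $A\lesssim B$ means $A\le d^CB$ with an absolute constant $C$. Such factors will change $\log\beta_d$ by only $O(d^{-1}\log d)$.

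Let $j^2$ be the first Dirichlet eigenvalue of the unit ball $B'\subset\R^{d-1}$. Thus $j$ is the first positive zero of the Bessel function $J_\nu$, with $\nu=(d-3)/2$. By \cite[10.21(vii)]{DLMF}, $j=\nu+|a_1|(\nu/2)^{1/3}+O(1)$. Equivalently,
\begin{equation}\label{e.j}
\frac{j}{d-1}=\frac12+\gamma,\qquad\gamma=\frac{|a_1|}{(2d)^{2/3}}+O(d^{-1}).
\end{equation}
In particular $d/2\le j\le d$.

We put $s=|x'|$, and for functions of $s$ we use the inner product $\langle f,g\rangle=\int_0^1fg\,s^{d-2}ds$. An axially symmetric harmonic function solves
\begin{equation}\label{e.axi}
v_{zz}+v_{ss}+\frac{d-2}{s}v_s=0.
\end{equation}
After the $(z,s)$ plane is magnified by the factor $d$, the coefficients of \eqref{e.axi} are bounded on $\{s\ge\frac12\}$, uniformly in $d$. So at scale $1/d$ near $s=1$, the Harnack inequality, Hopf's lemma and the boundary gradient estimate hold with absolute constants.

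\begin{lemma}\label{l.cylinder}
Let $Z=\R\times B'$ and $\xi=(z,\xi')\in\partial Z$. Then $p_Z(0,\xi)\lesssim2^{-d/2}e^{j(1-|z|)}$.
\end{lemma}

\begin{proof}
Let $z\ge0$. Comparison with a half-space gives $p_Z(0,\xi)\le2(1+z^2)^{-d/2}$. We have $1+z^2\ge2e^{z-1}$ on $[0,1]$, and $d/2\le j\le d$. This proves the lemma for $z\le1+1/d$.

Let $v:=\omega G_Z(\cdot,0)$. Then $v(1,s)\le(1+s^2)^{1-d/2}\le(2s)^{1-d/2}$, so $\|v(1,\cdot)\|\le2^{1-d/2}$. Since $v$ is bounded for $z\ge1$, expansion in eigenfunctions of $B'$ gives
\[\|v(z,\cdot)\|\le2^{1-d/2}e^{-j(z-1)}\qquad\hbox{for }z\ge1.\]
The weight $s^{d-2}$ is bounded below on $[1-1/d,1]$. For $z\ge1+1/d$, the boundary estimate of $|\nabla v|$ by the local $L^2$ norm of $v$, at scale $1/d$, now gives the result.
\end{proof}

The next lemma shows that this bound is sharp for a capsule with the particles close to its tips.

\begin{lemma}\label{l.capsule}
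Let $\Omega$ be the union of the balls $B_1((z,0))$ with $|z|\le1$. Let $y_1=(-2+1/d,0)$ and $y_2=-y_1$. Then
\[p_\Omega(y_1,\xi)\,p_\Omega(y_2,\xi)\gtrsim2^{-d}e^{-2j}\qquad\hbox{for all }\xi\in\partial\Omega.\]
\end{lemma}

\begin{proof}
Let $v:=\omega G_\Omega(\cdot,y_1)$, and let $\chi(s)$ be the indicator function of $[1-2/d,1-1/d]$.

\emph{Step 1.} For the unit ball, put $N:=(1-|x|^2)(1-|y|^2)$. Then
\[\omega G_{B_1}(x,y)=\frac{|x-y|^{2-d}-(|x-y|^2+N)^{1-d/2}}{d-2}\ge\frac N2\big(|x-y|^2+N\big)^{-d/2}.\]
If $x\perp y$, then $|x-y|^2+N=1+|x|^2|y|^2\le2$. Applying this in $B_1((-1,0))\subset\Omega$, we obtain $v(-1,s)\gtrsim2^{-d/2}\chi(s)$.

\emph{Step 2.} Let $\phi_n$ be the normalized radial Dirichlet eigenfunctions of $B'$, with eigenvalues $j_n^2$. Here $j_1=j$, and $\phi=\phi_1$ is positive and decreasing. The identity $\int_0^1J_\nu(js)^2s\,ds=\frac12J_\nu'(j)^2$ gives $|\phi'(1)|=\sqrt2\,j$.

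Let $M:=\phi(1-1/d)$. From $(s^{d-2}\phi')'=-j^2s^{d-2}\phi$ we get $|\phi'|\ge\sqrt2\,j-j^2M/d$ on $[1-1/d,1]$. Integrating, $M\ge\sqrt2\,j/d-M$, so $M\ge\frac13$. Hence $\langle\chi,\phi\rangle\gtrsim1$.

In $(-1,1)\times B'$ we compare $v$ with the harmonic function which equals $\chi$ at $z=-1$ and vanishes on the rest of the boundary. By Step 1,
\[\langle v(z,\cdot),\chi\rangle\gtrsim2^{-d/2}\sum_n\frac{\sinh(j_n(1-z))}{\sinh(2j_n)}\langle\chi,\phi_n\rangle^2\gtrsim2^{-d/2}e^{-j(1+z)}\]
for $-1\le z\le1-1/d$. In the last step we kept only the term $n=1$. So for each such $z$, the same lower bound holds for $v(z,s)$ at some $s\in[1-2/d,1-1/d]$.

In the $(z,s)$ plane, $\Omega$ is convex and has interior tangent discs of radius $1$. The Harnack inequality and Hopf's lemma for \eqref{e.axi}, at scale $1/d$, therefore give
\begin{equation}\label{e.wall}
v(x)\gtrsim2^{-d/2}e^{-j(1+z)}\dist(x,\partial\Omega)\qquad\hbox{for }|z|\le1,\ \ 1-1/d\le s<1.
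\end{equation}
On the cylindrical part of $\partial\Omega$ this yields $p_\Omega(y_1,\xi)\gtrsim2^{-d/2}e^{-j(1+z)}$. By symmetry $p_\Omega(y_2,\xi)\gtrsim2^{-d/2}e^{-j(1-z)}$, and the lemma holds there.

\emph{Step 3.} By symmetry it remains to treat the right cap. Move the origin to its center, and write $\xi=(t,\sqrt{1-t^2}\,\theta_0)$ with $0\le t\le1$ and $\theta_0\in S^{d-2}$. The function $v$ is nonnegative and harmonic in $B_1$, and vanishes at $\xi$. By the Poisson formula and Fatou's lemma,
\[p_\Omega(y_1,\xi)\ge\frac2\omega\int_{\partial B_1}\frac{v(\eta)}{|\xi-\eta|^d}\,d\eta.\]
We keep only the band of points $\eta=(-\tau,\sqrt{1-\tau^2}\,\theta)$, with $1/d\le\tau\le2/d$ and $\theta\in S^{d-2}$. Its area is $\gtrsim\omega$. On it $\dist(\eta,\partial\Omega)\ge\frac12d^{-2}$, so $v\gtrsim2^{-d/2}e^{-2j}$ by \eqref{e.wall}. A direct computation shows that
\[|\xi-\eta|=|\alpha_+\theta_0-\alpha_-\theta|,\qquad\alpha_\pm:=\sqrt{(1\pm t)(1\pm\tau)}.\]
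The function $y'\mapsto|\alpha_+\theta_0-y'|^{-d}$ is subharmonic in $\{|y'|<\alpha_+\}\subset\R^{d-1}$. So the mean of $|\xi-\eta|^{-d}$ over $\theta$ is at least $\alpha_+^{-d}\gtrsim(1+t)^{-d/2}$. Thus
\[p_\Omega(y_1,\xi)\gtrsim2^{-d/2}e^{-2j}(1+t)^{-d/2}.\]
For the second particle we use the Poisson kernel of $B_1$:
\[p_\Omega(y_2,\xi)\ge d^{-1}|\xi-y_2|^{-d}\ge d^{-1}\big(2(1-t)+d^{-2}\big)^{-d/2}.\]
Since $(1+t)\big(2(1-t)+d^{-2}\big)\le2(1+d^{-2})$, the product is $\gtrsim2^{-d}e^{-2j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.large}]
Let $\Omega$ be trapped, and let $R:=\max_{\overline\Omega}|x'|$ be attained at $\xi$. Then $\Omega\subset RZ$, and the axial distances from $\xi$ to the two particles add up to at least $b$. By Lemma \ref{l.cylinder},
\[1\le p_{RZ}(x_1,\xi)\,p_{RZ}(x_2,\xi)\lesssim R^{2-2d}\,2^{-d}\,e^{j(2-b/R)}.\]
Put $L:=b/R$. Taking logarithms and using \eqref{e.j},
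\[\log b\le\log L-\tfrac12\log2+\big(\tfrac12+\gamma\big)\big(1-\tfrac L2\big)+O(d^{-1}\log d),\]
where the error term does not depend on $L$. The right side is largest at $L=4/(1+2\gamma)$. Hence
\[\log\beta_d\le\tfrac12\log(8/e)+\gamma-\log(1+2\gamma)+O(d^{-1}\log d).\]

Conversely, let $\Omega$ be the capsule of Lemma \ref{l.capsule}. Then $R\Omega$ is trapped for particles at $Ry_1,Ry_2$ when $R^{2d-2}=d^{-C}2^{-d}e^{-2j}$. Here $b=(4-2/d)R$, so
\[\log\beta_d\ge\tfrac12\log(8/e)-\gamma-O(d^{-1}\log d).\]
Since $\gamma^2=O(d^{-4/3})$, the two bounds agree up to $O(d^{-1}\log d)$. The theorem follows from \eqref{e.j}.
\end{proof}

\section{Collisions in anti-de Sitter space}

In this section $G_\Omega$ and $P_\Omega$ are the Green function and the Poisson kernel of $-\Delta+d$ in $\Omega\subset\Hy^d$. Hyperbolic distance is written $|xy|$, and constants depend only on $d$.

The radial solutions of $\Delta f=d\cdot f$ behave like $e^{-d\rho}$ or $e^{\rho}$ at large distance $\rho$. In particular, the Green function $G$ of $\Hy^d$ satisfies
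\begin{equation}\label{e.green}
c\,e^{-d|xy|}\le G(x,y)\le C\min(|xy|,1)^{1-d}e^{-d|xy|}.
\end{equation}
The positive entire radial solution is comparable to $e^\rho$. Applying Green's formula to it gives
\begin{equation}\label{e.ball}
P_{B_R(y)}(y,\cdot)\asymp e^{-dR}\qquad\hbox{for }R\ge1.
\end{equation}
For $b\ge3$ we have $e^{\ell/2}\asymp b$ and $\ell\asymp\log b$. So Theorem \ref{t.ads} follows from the next estimate.

\begin{proposition}\label{p.ads}
If $\ell=|x_1x_2|\ge1$, then
\[\sup_\Omega\ \min_{\xi\in\partial\Omega}P_\Omega(x_1,\xi)P_\Omega(x_2,\xi)\asymp e^{-d\ell}\,\ell^{-\frac{2d}{d+1}},\]
where $\Omega$ ranges over the bounded $C^{1,1}$ domains containing $x_1$ and $x_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: upper bound.} Let $\rho$ be the distance to the geodesic through $x_1$ and $x_2$, and let $z$ be the arclength coordinate of the nearest point on it. On functions of $(\rho,z)$,
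\[\Delta=\partial_\rho^2+\big((d-2)\coth\rho+\tanh\rho\big)\partial_\rho+(\cosh\rho)^{-2}\partial_z^2.\]
Put $h:=(e^z\cosh\rho)^{-d}$ and $W:=(\sinh\rho)^{d-2}(\cosh\rho)^{1-2d}$. For $F=F(\rho)$ one computes
\[(\Delta-d)\big(he^{-\ep z}F\big)=he^{-\ep z}\left(\frac{(WF')'}{W}+\frac{\ep^2+2d\ep}{\cosh^2\rho}\,F\right).\]
Define $V$ by $V(0)=0$ and $WV'=\int_0^\rho W\cosh^{-2}$. Then $V\asymp\rho^2$ for $\rho\le1$, and $V\asymp e^{(d+1)\rho}$ for $\rho\ge1$.

Consider the tube $T=\{\rho<R\}$ and put $a:=\min(R,1)$. Take $F:=2-V/V(R)$, and define $\ep>0$ by $2(\ep^2+2d\ep)V(R)=1$. Then $1\le F\le2$ in $T$, so $he^{-\ep z}F$ is a supersolution there. Moreover
\begin{equation}\label{e.eps}
\ep\asymp1/R\ \hbox{ for }R\le1,\qquad\ep\asymp e^{-(d+1)R}\ \hbox{ for }R\ge1.
\end{equation}

Let $o$ be the point $\rho=z=0$, so that $\cosh|xo|=\cosh\rho\cosh z$. By \eqref{e.green}, $G_T(\cdot,o)\le Ca^{1-d}h$ outside $B_{a/2}(o)$. We apply the maximum principle in $T\cap\{z>a\}$, using that $G_T\to0$ at infinity and that $\ep a\le C$. Together with the symmetry in $z$, this gives
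\[G_T(\cdot,o)\le Ca^{1-d}e^{-d\rho}e^{-(d+\ep)|z|}\qquad\hbox{in }T\setminus B_{a/2}(o).\]
The tube is convex, so the boundary gradient estimate at scale $a/2$ yields
\[P_T(o,\xi)\le Ca^{-d}e^{-dR}e^{-(d+\ep)|z(\xi)|}.\]

Given $\Omega$, let $R=\max_{\overline\Omega}\rho$ be attained at $\xi$. By translation along the geodesic,
\[P_\Omega(x_1,\xi)P_\Omega(x_2,\xi)\le Ce^{-d\ell}\,a^{-2d}e^{-2dR}\,e^{-\ep\ell}.\]
By \eqref{e.eps}, $a^{-2d}e^{-2dR}\le C\ep^\kappa$, where $\kappa=\frac{2d}{d+1}$ if $R\ge1$ and $\kappa=2d$ if $R<1$. Since $\ep^\kappa e^{-\ep\ell}\le C\ell^{-\kappa}$ and $\ell\ge1$, the upper bound follows.

\emph{Step 2: lower bound.} Let $I$ be the segment from $x_1$ to $x_2$, and let $\Omega:=\{\dist(\cdot,I)<R\}$. Here $e^{(d+1)R}=A\ell$, and $A$ is a large constant, so that in particular $R\ge4$. The domain $\Omega$ is convex and $C^{1,1}$, and $|\partial\Omega|\le C\ell e^{(d-1)R}$. By \eqref{e.green} and the boundary gradient estimate, $P_\Omega(x_i,\eta)\le Ce^{-d|x_i\eta|}$.

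If $y\in I$ is the point nearest to $\eta\in\partial\Omega$, then $\cosh|x\eta|\ge\cosh R\cosh|xy|$ for all $x\in I$. Hence $|x\eta|+|\eta x_i|\ge2R+|xx_i|-C$. For $x\in I$, Green's formula gives
\[G(x,x_i)-G_\Omega(x,x_i)=\int_{\partial\Omega}G(x,\eta)P_\Omega(x_i,\eta)\,d\eta\le C\ell e^{-(d+1)R}e^{-d|xx_i|}=\frac CA\,e^{-d|xx_i|}.\]
We fix $A$ so large that, by \eqref{e.green}, $G_\Omega(x,x_i)\ge ce^{-d|xx_i|}$ on $I$.

Let $\xi\in\partial\Omega$, and let $y\in I$ be its nearest point. Then $G_\Omega(\cdot,x_i)\ge ce^{-d|yx_i|}$ on $\overline{B_1(y)}$. This follows from the Harnack inequality if $|yx_i|\ge2$, and from comparison with $G_{B_4(x_i)}$ otherwise. The function $G_\Omega(\cdot,x_i)$ is a supersolution in $B_R(y)\subset\Omega$. Therefore
\[G_\Omega(\cdot,x_i)\ge ce^{-d|yx_i|}\,G_{B_R(y)}(\cdot,y)\qquad\hbox{in }B_R(y)\setminus B_1(y).\]
By \eqref{e.ball}, $P_\Omega(x_i,\xi)\ge ce^{-d|yx_i|}e^{-dR}$. Since $|yx_1|+|yx_2|=\ell$, the product of the two kernels is at least $ce^{-d\ell}e^{-2dR}=ce^{-d\ell}(A\ell)^{-2d/(d+1)}$.
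\end{proof}

\appendix

\section{Technical results}

We record the regularity results used in Section \ref{s.perron}. They are local. The functions below are positive and harmonic in $\Omega$ near a boundary point, vanish continuously on $\partial\Omega$ there, and are extended by zero.

\begin{lemma}[Boundary Harnack principle]\label{l.bh}
If $\partial\Omega$ is Lipschitz, then $u_1/u_2$ extends to $\partial\Omega$ as a positive H\"older continuous function. If $\partial\Omega$ is $C^{n,\alpha}$, with $n\ge1$ and $0<\alpha<1$, then $u_1/u_2$ is $C^{n,\alpha}$ up to $\partial\Omega$.
\end{lemma}

See \cite[Chapter 11]{CS} for the first statement and \cite{DSS} for the second.

\begin{lemma}\label{l.reg}
Let $q$ be positive and H\"older continuous. Suppose that $|\nabla u|=q$ on $\partial\Omega$ in the following viscosity sense: if $\varphi\in C^2$, $\varphi(\xi)=0$, $\nabla\varphi(\xi)\ne0$, and $\varphi_+$ touches $u$ from above (resp.\ below) at $\xi\in\partial\Omega$, then $|\nabla\varphi(\xi)|\ge q(\xi)$ (resp.\ $\le q(\xi)$).
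\begin{enumerate}[label=(\roman*)]
\item If $\partial\Omega$ is Lipschitz, then it is $C^{1,\alpha}$ for some $\alpha>0$, and $|\nabla u|=q$ holds pointwise.
\item If $\partial\Omega$ and $q$ are $C^{n,\alpha}$, with $n\ge1$, then $\partial\Omega$ is $C^{n+1,\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regularity in (i) is due to Caffarelli \cite{Caffarelli}; see \cite[Theorem 1.2]{DeSilva} for this form. Then $u$ is $C^1$ up to the boundary. The two pointwise inequalities hold on the dense sets of points with an exterior, respectively interior, tangent ball, and hence everywhere.

Part (ii) is the hodograph argument of \cite{KN}. Taking $u$ as the last coordinate, one obtains a $C^{n,\alpha}$ function $f$ on a half-ball with $\partial_df>0$. It solves $\operatorname{div}(\nabla E(\nabla f))=0$, where $E(p)=(1+|p'|^2)/p_d$ has positive definite Hessian for $p_d>0$. The boundary condition becomes the conormal condition $E_{p_d}(\nabla f)=-q^2$. Schauder estimates for tangential difference quotients, followed by the equation, give $f\in C^{n+1,\alpha}$.
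\end{proof}

\end{document}
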